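\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\intr}{\int_{\R^3}}
\newcommand{\ints}{\int_{\Sigma}}
\newcommand{\p}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\Bh}{\dot B^{1/2}_{2,\infty}}
\title{On the determinant of the deformation tensor and
two-component regularity criteria for \\ the 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask which pairs of linear combinations of the entries of the
velocity gradient decide the regularity of a solution of the 3D
Navier-Stokes equations. We show that almost every pair does. If the
pair belongs to a scaling invariant class $L^p_tL^q_x$ with
$2/p+3/q=2$ and $3/2\leq q\leq 2$, then the solution is regular. The
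endpoint $L^\infty_tL^{3/2}_x$ is included, without smallness. The
starting point is that the production of enstrophy is the integral of
the determinant of the deformation tensor, which vanishes to second
order on parallel waves. As an application we obtain a scaling
invariant criterion for every pair of components of the deformation
tensor that satisfies a simple spectral condition, in particular for
any two off-diagonal entries.
\end{abstract}

\section{Introduction}

The subject of this paper is the Navier-Stokes system in $\R^3$,
\begin{align}
\p_t v+(v\cdot\nabla)v&=\Delta v-\nabla\pi, \label{ns1}\\
\mathrm{div}\,v&=0,\\
v(x,0)&=v_0(x), \label{ns3}
\end{align}
for the velocity $v=(v_1,v_2,v_3)$ and the pressure $\pi$. We write
$\omega=\mathrm{curl}\,v$, and $\mathbb H^m_\sigma$ for the divergence
free fields in $H^m(\R^3)$. Each $v_0\in\mathbb H^1_\sigma$ generates a
unique strong solution $v\in C([0,T_*);\mathbb H^1_\sigma)$, which lies
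in every $\mathbb H^m_\sigma$ for $t>0$. If the maximal time $T_*$ is
finite, then $\|\nabla v(t)\|_{L^2}$ and $\|v(t)\|_{L^\infty}$ are
unbounded as $t\to T_*$ (\cite{ler}). Blow-up is excluded when $\nabla v$
belongs to one of the scaling invariant classes
\begin{equation}\label{class}
L^p(0,T_*;L^q(\R^3)),\qquad \frac2p+\frac3q=2 .
\end{equation}
This is due to Beir\~ao da Veiga (\cite{bei}) for $q>3/2$, and follows
from the theorem of Escauriaza-Seregin-\v Sver\'ak (\cite{ess}) for
$q=3/2$.

It is a long-standing problem to decide how much of $\nabla v$ can be
left out of this hypothesis; see the survey \cite{mil2}. Kukavica-Ziane
(\cite{kuk}) used only the three entries $\p_3v$. Scaling invariant
conditions on the component $v_3$ were found in \cite{che,han,wan}, and
were refined recently in \cite{guo,luo}. For a single entry of
$\nabla v$ no criterion in the classes (\ref{class}) is known. For two
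scalar components the closest earlier results are those of Chae-Choe
(\cite{cc}), for $(\omega_1,\omega_2)$, and of Penel-Pokorn\'y
(\cite{pen}), for two diagonal entries. Both rely on the particular
form of the pair. Here we study the two-component problem for a
general pair.

Given real $3\times3$ matrices $A,B$, we set
\begin{equation}\label{F}
F=\Big(\sum_{i,j}A_{ij}\p_jv_i,\ \sum_{i,j}B_{ij}\p_jv_i\Big),
\qquad f(\xi)=\det(\xi,A\xi,B\xi).
\end{equation}
A divergence free plane wave with frequency $\xi$ and with $F=0$ exists
exactly when $\xi$ lies on the cone $\Gamma=\{\xi\in\R^3\,|\,f(\xi)=0\}$.
Since $f$ is odd, $\Gamma\neq\{0\}$. Thus $F$ never controls $\nabla v$
through an elliptic estimate. For the pairs of \cite{cc} and \cite{pen}
we have $f=\pm\xi_3|\xi|^2$ and $f=\pm\xi_1\xi_2\xi_3$, so that $\Gamma$
consists of planes. For a general pair the cone is curved. We call
$(A,B)$ {\it nondegenerate} if $\nabla f\neq0$ on $\Gamma\setminus\{0\}$
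and $\Gamma$ contains no plane. Almost every pair is nondegenerate
(Remark 2.1), and one example is
\begin{equation}\label{ex}
F=(\omega_3,\ \p_1v_3+\p_3v_2).
\end{equation}
Our main result is that, for every nondegenerate pair, a solution with
$F$ in one of the classes (\ref{class}), $3/2\leq q\leq2$, cannot blow up.

The idea comes from Chae's paper \cite{cha} on the Euler equations.
There the growth of the enstrophy is expressed by the product of the
eigenvalues of the deformation tensor, and this product is bounded by
means of one distinguished factor. The underlying identity goes back to
Betchov (\cite{bet}), and the resulting criterion for the middle
eigenvalue of a Navier-Stokes flow is due to Neustupa-Penel (\cite{neu})
and Miller (\cite{mil1}). We use the same determinant in frequency
space. The part of $v$ that $F$ does not see is concentrated near
$\Gamma$. Two such waves interact weakly unless their tangent planes to
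$\Gamma$ nearly coincide, and in that case the determinant is small.
Playing a null form against transversality is a method from the theory
of wave equations (\cite{kla,tao}). At the endpoint $q=3/2$ we combine
it with a theorem of Albritton-Barker (\cite{alb}).

We do not solve the problem for a single component. Nor do we treat all
degenerate pairs, and a pair containing an individual entry $\p_jv_i$
is always degenerate. In the next section we prove the a priori
estimates and the criterion for nondegenerate pairs. In Section 3 we
apply them to the deformation tensor, where two degenerate families can
be included as well.

\section{Dynamics of the enstrophy under two constraints}

Let $S_{ij}=\frac12(\p_iv_j+\p_jv_i)$ be the deformation tensor, with
eigenvalues $\lambda_1\geq\lambda_2\geq\lambda_3$. The viscous form of
\cite[Theorem 2.1]{cha} (see also \cite{mil1}) states that a strong
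solution satisfies, for $0<t<T_*$,
\begin{equation}\label{chae}
\frac{d}{dt}\|\nabla v\|_{L^2}^2+2\|\nabla^2v\|_{L^2}^2
=-8\intr\lambda_1\lambda_2\lambda_3\,dx=-8\intr\det S\,dx .
\end{equation}
In this section $(A,B)$ is a fixed nondegenerate pair, and constants may
depend on it. After multiplying $A$ by a constant we may assume that
$\rho(\xi)=|f(\xi)|/|\xi|^3\leq1$. The letters $K,L,N$ range over
$2^{\mathbb Z}$, and $\delta,\delta'$ over $\{1,\frac12,\frac14,\dots\}$.
We put
$$
R_K=\{K\leq|\xi|<2K\},\qquad
R_{K,\delta}=\{\xi\in R_K\,|\ \delta/2<\rho(\xi)\leq\delta\}.
$$
The sets $R_{K,\delta}$ cover $R_K$ up to a null set. The Fourier
transform is taken unitary, and
$\|h\|_{\dot B^s_{2,\infty}}=\sup_KK^s\|\hat h\|_{L^2(R_K)}$.

\begin{theorem}\label{th1}
Let $4/3<p<\infty$ and $s=\frac2p-\frac12$. Then every
$v\in\mathbb H^2_\sigma$ satisfies
\begin{equation}\label{main}
\Big|\intr\lambda_1\lambda_2\lambda_3\,dx\Big|\leq
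C\|F\|_{\dot B^s_{2,\infty}}\|\nabla v\|_{L^2}^{\frac2p}
\|\nabla^2v\|_{L^2}^{2-\frac2p}.
\end{equation}
\end{theorem}
{\bf Remark 2.1} For the pair (\ref{ex}) we find
$f=\xi_1(\xi_1^2+\xi_2^2)-\xi_2\xi_3^2$, and
$\nabla f=(3\xi_1^2+\xi_2^2,\,2\xi_1\xi_2-\xi_3^2,\,-2\xi_2\xi_3)$
vanishes in $\mathbb C^3$ only at the origin. Hence the discriminant of
the cubic $f$, a polynomial in the entries of $A$ and $B$, is not
identically zero. Where it is nonzero, $f$ defines a smooth complex
projective curve, which contains no line. So the nondegenerate pairs
contain an open dense set of full measure. By the same example,
$\omega_3$ forms a nondegenerate pair with almost every second
component.\\

The proof rests on two lemmas.

\begin{lemma}\label{le1}
There are a dyadic $\delta_0\in(0,1)$ and orthogonal projections
$\Pi(\xi)$, of rank one if $\rho(\xi)\leq\delta_0$ and zero otherwise,
with the following properties.\\
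(i) If $\mathrm{div}\,v=0$, then
\begin{equation}\label{alg}
\rho(\xi)|\xi||\hat v(\xi)|+|\xi||(I-\Pi(\xi))\hat v(\xi)|\leq C|\hat F(\xi)| .
\end{equation}
(ii) Let $\xi,\eta$ be unit vectors with $\rho(\xi),\rho(\eta)\leq\delta_0$.
Then $|\nabla f(\xi)|\geq c>0$, and
\begin{align}
|\Pi(\xi)a\times\Pi(\eta)b|&\leq C|\xi\times\eta||a||b|
\qquad\forall a,b\in\mathbb C^3,\label{pol}\\
|\xi\times\eta|^3&\leq C\big(|\nabla f(\xi)\times\nabla f(\eta)|
+|f(\xi)|+|f(\eta)|\big).\label{loj}
\end{align}
\end{lemma}
{\bf Proof.} Let $M(\xi)$ be the matrix with rows $\xi,A\xi,B\xi$. Then
$f=\det M$ and $|M\hat v|=|\hat F|$. The identity
$(\mathrm{adj}\,M)M=fI$ bounds the first term in (\ref{alg}). On
$\Gamma\setminus\{0\}$ the matrix $M$ has rank two, since otherwise
$\mathrm{adj}\,M=0$ and $\nabla f=0$. By compactness we can choose
$\delta_0$ so that on $\{|\xi|=1,\ \rho\leq2\delta_0\}$ we have
$|\nabla f|\geq c$, the smallest eigenvalue of $M^TM$ is simple, and the
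other two are at least $c$. For $\rho(\xi)\leq\delta_0$ let $\Pi(\xi)$
be the projection onto the eigenspace of the smallest eigenvalue. This
gives the rest of (\ref{alg}) when $\rho\leq\delta_0$; when
$\rho>\delta_0$ it follows from the first bound. The projection is even,
homogeneous of degree zero, and Lipschitz on
$\{|\xi|=1,\ \rho\leq\delta_0\}$. Thus
$|\Pi(\xi)-\Pi(\eta)|\leq C|\xi\times\eta|$, which implies (\ref{pol}).

Denote by $\varepsilon$ the sum in parentheses in (\ref{loj}). Since
$c\leq|\nabla f|\leq C$ at $\xi$ and $\eta$, we have
$\nabla f(\xi)=\mu\nabla f(\eta)+O(\varepsilon)$ with $|\mu|\leq C$. By
Euler's relation,
$\eta\cdot\nabla f(\xi)=3\mu f(\eta)+O(\varepsilon)=O(\varepsilon)$, and
likewise $\xi\cdot\nabla f(\eta)=O(\varepsilon)$. Hence all coefficients of
$$
f(\alpha\xi+\beta\eta)=\alpha^3f(\xi)+\alpha^2\beta\,\eta\cdot\nabla f(\xi)
+\alpha\beta^2\,\xi\cdot\nabla f(\eta)+\beta^3f(\eta)
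$$
are $O(\varepsilon)$. As $\Gamma$ contains no plane, compactness gives
$c_1>0$ such that every plane through the origin contains a unit vector
$\zeta$ with $|f(\zeta)|\geq c_1$. If $\xi\times\eta\neq0$, take such a
$\zeta=\alpha\xi+\beta\eta$. Then $|\alpha|,|\beta|\leq|\xi\times\eta|^{-1}$,
so that $c_1\leq C\varepsilon|\xi\times\eta|^{-3}$. $\square$\\

From now on $\xi_1,\xi_2,\xi_3$ denote, in this section, three vectors in
$\R^3$. We write $\ints$ for the integral over
$\Sigma=\{\xi_1+\xi_2+\xi_3=0\}$ with respect to $d\xi_1d\xi_2$. On
$\Sigma$ we set
$$
n=\xi_1\times\xi_2=\xi_2\times\xi_3=\xi_3\times\xi_1,\qquad
\vt=\frac{|n|}{|\xi_1||\xi_2|}\leq1 .
$$

\begin{lemma}\label{le2}
We have $|R_{K,\delta}|\leq CK^3\delta$. Moreover, let $K\leq L$, and let
$a,b,c\geq0$ be functions of unit $L^2$ norm that vanish outside
$R_{K,\delta}$, $R_{L,\delta'}$ and $R_L\cup R_{2L}$ respectively. Then
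\begin{align}
\ints\vt^2a(\xi_1)b(\xi_2)c(\xi_3)&\leq CKL^{\frac12}(\delta\delta')^{\frac12},\label{two}\\
\ints\vt\,a(\xi_1)b(\xi_2)c(\xi_3)&\leq CKL^{\frac12}(\delta\delta')^{\frac7{16}}.\label{one}
\end{align}
\end{lemma}
{\bf Proof.} Fix $\xi_3$ with $|\xi_3|\geq L$, and regard
$\xi_2=-\xi_3-\xi_1$ as a function of $\xi_1$. For $0<\theta\leq1$ let
$$
\Omega_\theta=\{\xi_1\in R_{K,\delta}\,|\ \xi_2\in R_{L,\delta'},\ \vt\leq\theta\}.
$$
By the Cauchy-Schwarz inequality, the integrals in (\ref{two}) and
(\ref{one}) are at most $\sup_{\xi_3}(\int_{\Omega_1}\vt^4d\xi_1)^{1/2}$
and $\sup_{\xi_3}(\int_{\Omega_1}\vt^2d\xi_1)^{1/2}$. We first show that
\begin{equation}\label{vol}
|\Omega_\theta|\leq CK^2\theta\min\{K\delta,L\delta'\}
\leq CK^2L\,\theta\min\{\delta,\delta'\}.
\end{equation}
On $\Omega_\theta$ we have $|\xi_1\times\xi_3|\leq4KL\theta$. Hence
$\Omega_\theta$ lies in a cylinder of radius $4K\theta$ and length $4K$,
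whose projections on the coordinate planes have area at most
$CK^2\theta$. On a line parallel to the $j$-th axis, $f(\xi_2)$ is a
polynomial of degree at most three. So the integral of
$|\p_jf(\xi_2)|$ over the part of the line where
$|f(\xi_2)|\leq8L^3\delta'$ is at most $48L^3\delta'$. It follows that
$\int_{\Omega_\theta}|\nabla f(\xi_2)|d\xi_1\leq CK^2\theta L^3\delta'$.
If $\delta'\leq\delta_0$, then $|\nabla f(\xi_2)|\geq cL^2$, and we get
$|\Omega_\theta|\leq CK^2\theta L\delta'$. If $\delta'>\delta_0$, the same
bound follows from the volume of the cylinder. Using $f(\xi_1)$ in place
of $f(\xi_2)$ we obtain the other half of (\ref{vol}), and also
$|R_{K,\delta}|\leq CK^3\delta$.

Next we claim that
\begin{equation}\label{cube}
\int_{\Omega_1}\vt^3d\xi_1\leq CK^2L\,\delta\delta' .
\end{equation}
If $\max\{\delta,\delta'\}>\delta_0$, this follows from (\ref{vol}).
Otherwise (\ref{loj}) gives
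$$
\vt^3\leq C\,\frac{|\nabla f(\xi_1)\times\nabla f(\xi_2)|}{K^2L^2}
+C(\delta+\delta')\qquad\mbox{on }\Omega_1,
$$
and the last term is again handled by (\ref{vol}). Up to sign, the
$j$-th component of the cross product is the Jacobian of the map
$\xi_1\mapsto(f(\xi_1),f(\xi_2),\xi_1\cdot e_j)$. This map sends
$\Omega_1$ into a box of volume $CK^3\delta\cdot L^3\delta'\cdot K$. By
B\'ezout's theorem each point has at most nine preimages with nonzero
Jacobian. The area formula therefore yields
$$
\int_{\Omega_1}|\nabla f(\xi_1)\times\nabla f(\xi_2)|\,d\xi_1\leq CK^4L^3\delta\delta',
$$
and (\ref{cube}) follows. Since $\vt^4\leq\vt^3$, we have (\ref{two}).
Finally, by (\ref{vol}) and (\ref{cube}),
$$
\int_{\Omega_1}\vt^2d\xi_1\leq\theta^2|\Omega_\theta|
+\frac1\theta\int_{\Omega_1}\vt^3d\xi_1
\leq CK^2L\Big(\theta^3(\delta\delta')^{\frac12}+\frac{\delta\delta'}\theta\Big).
$$
The choice $\theta=(\delta\delta')^{1/8}$ gives (\ref{one}). $\square$\\

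\noindent{\bf Proof of Theorem \ref{th1}.} The symmetric trilinear form
associated with the determinant takes the value
$\frac16\det(a_1,a_2,a_3)\det(b_1,b_2,b_3)$ on the three matrices
$a_j\otimes b_j$. We apply this to
$\hat S=\frac i2(\xi\otimes\hat v+\hat v\otimes\xi)$. Since
$\det(\xi_1,\xi_2,\xi_3)=0$ on $\Sigma$, we obtain
$$
\Big|\intr\det S\,dx\Big|\leq C\ints|D(\hat v(\xi_1),\hat v(\xi_2),\hat v(\xi_3))|,
$$
where
\begin{align*}
D(a_1,a_2,a_3)={}&(n\cdot a_1)\det(\xi_1,a_2,a_3)+(n\cdot a_2)\det(\xi_2,a_3,a_1)\\
&+(n\cdot a_3)\det(\xi_3,a_1,a_2).
\end{align*}
The integrand is symmetric in $\xi_1,\xi_2,\xi_3$, so we may assume
$|\xi_1|\leq|\xi_2|\leq|\xi_3|$. Then $\xi_1\in R_K$, $\xi_2\in R_L$ and
$\xi_3\in R_L\cup R_{2L}$ for some $K\leq L$, and $|n|\leq4KL\vt$. In
particular $|D|\leq CKL^2|a_1||a_2||a_3|$. Moreover, the sine of the angle
between any two of the $\xi_j$ is at most $\vt$. If each $a_j$ lies in the
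range of $\Pi(\xi_j)$, then (\ref{pol}) provides a second factor $\vt$:
$$
|D(a_1,a_2,a_3)|\leq CKL^2\vt^2|a_1||a_2||a_3| .
$$
We split $\hat v=\Pi\hat v+(I-\Pi)\hat v$ and use (\ref{alg}). With
$G_j=|\xi_j||\hat v(\xi_j)|$ and $F_j=|\hat F(\xi_j)|$, this gives
\begin{equation}\label{symb}
|D|\leq C\big(\vt^2G_1G_2G_3+F_1G_2G_3+G_1F_2G_3+G_1G_2F_3\big).
\end{equation}

Let $x_K$ and $y_K$ be the norms of $|\xi|\hat v$ and $\hat F$ in
$L^2(R_K)$, and put $X_L=x_L+x_{2L}$, $Y_L=y_L+y_{2L}$. By (\ref{alg}),
$$
\sum_\delta\delta^{\frac12}\||\xi|\hat v\|_{L^2(R_{K,\delta})}
\leq C\sum_\delta\delta^{\frac12}\min\{x_K,y_K/\delta\}\leq C(x_Ky_K)^{\frac12}.
$$
Hence, for given $K$ and $L$, (\ref{two}) bounds the contribution of the
first term in (\ref{symb}) by
$$
CKL^{\frac12}(x_Ky_Kx_Ly_L)^{\frac12}X_L\leq CKL^{\frac12}(y_Kx_L+x_Ky_L)X_L .
$$
The other three terms contribute at most $CK^{3/2}(y_KX_L+x_KY_L)X_L$,
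by the Cauchy-Schwarz inequality and $|R_K|\leq CK^3$. Set
$g=\|F\|_{\dot B^s_{2,\infty}}$ and $\alpha=1-\frac1p$, so that
$s+2\alpha=\frac32$, $s<1$ and $\alpha<1$. Then
\begin{align*}
\Big|\intr\det S\,dx\Big|
&\leq C\sum_{K\leq L}KL^{\frac12}\big(y_KX_L^2+x_KY_LX_L\big)\\
&\leq Cg\sum_{K\leq L}\Big[\Big(\frac KL\Big)^{1-s}(L^\alpha X_L)^2
+\Big(\frac KL\Big)^{1-\alpha}(K^\alpha x_K)(L^\alpha X_L)\Big]\\
&\leq Cg\|\nabla v\|_{\dot H^\alpha}^2 .
\end{align*}
Interpolating $\dot H^\alpha$ between $L^2$ and $\dot H^1$, we arrive at
(\ref{main}). $\square$\\

We can now state the a priori estimates for solutions.

\begin{theorem}\label{th2}
Let $v$ be the strong solution of (\ref{ns1})-(\ref{ns3}) with
$v_0\in\mathbb H^1_\sigma$, and let $0<T<T_*$.\\
(i) If $4/3<p<\infty$ and $s=\frac2p-\frac12$, then
\begin{equation}\label{ap1}
\|\omega(T)\|_{L^2}\leq\|\omega_0\|_{L^2}
\exp\Big(C\int_0^T\|F(t)\|_{\dot B^s_{2,\infty}}^pdt\Big).
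\end{equation}
(ii) If $\|F(t)\|_{L^{3/2}}\leq m$ for almost all $t\in(0,T)$, then
\begin{equation}\label{ap2}
\sup_{0\leq t\leq T}\|v(t)\|_{\Bh}\leq C\big(\|v_0\|_{\Bh}+m^{21}\big).
\end{equation}
The constants do not depend on $T$ or $v_0$.
\end{theorem}
{\bf Remark 2.2} The estimate (\ref{ap2}) bounds a scaling invariant norm
of the whole velocity, however large $m$ is. The reason is that a field
which is much larger than $m$ must have its frequencies in a thin
neighborhood of $\Gamma$. There the gain in (\ref{one}) reduces the cubic
flux of energy to a power less than two.\\

\noindent{\bf Proof of Theorem \ref{th2}.} (i) By (\ref{chae}),
(\ref{main}) and Young's inequality,
$$
\frac d{dt}\|\nabla v\|_{L^2}^2\leq C\|F\|_{\dot B^s_{2,\infty}}^p\|\nabla v\|_{L^2}^2 .
$$
Since $\|\nabla v\|_{L^2}=\|\omega\|_{L^2}$, the Gronwall lemma gives
(\ref{ap1}).

(ii) Let $E$ be the left hand side of (\ref{ap2}). It is finite because
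$H^1\subset\Bh$. By the inequalities of H\"older and Hausdorff-Young,
$$
\|\hat F\|_{L^2(R_{K,\delta})}\leq|R_{K,\delta}|^{\frac16}\|\hat F\|_{L^3(R_K)}
\leq CK^{\frac12}\delta^{\frac16}m .
$$
Together with (\ref{alg}) this yields
\begin{equation}\label{shell}
\|\hat v\|_{L^2(R_{K,\delta})}\leq CK^{-\frac12}\min\{E,\,m\delta^{-\frac56}\}.
\end{equation}
Summing two geometric series, we find
\begin{equation}\label{sum}
\sum_\delta\delta^{\frac7{16}}\|\hat v\|_{L^2(R_{K,\delta})}
\leq CK^{-\frac12}m^{\frac{21}{40}}E^{\frac{19}{40}} .
\end{equation}

Choose a smooth radial $\chi$, equal to one on $R_1$ and supported in
$\{\frac12\leq|\xi|\leq4\}$. Define $v_N$ by
$\hat v_N=\chi(\xi/N)\hat v$, and put $\mu(\xi)=\chi^2(\xi/N)$. From
(\ref{ns1}) we have
$$
\frac d{dt}\|v_N\|_{L^2}^2+\frac{N^2}2\|v_N\|_{L^2}^2\leq C|J_N|,
$$
where
$$
J_N=\ints\big(\hat v(\xi_1)\cdot\xi_2\big)\big(\hat v(\xi_2)\cdot\hat v(\xi_3)\big)\mu(\xi_3).
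$$
As $\hat v(\xi_1)\cdot\xi_1=0$, the first factor changes sign when $\xi_2$
and $\xi_3$ are exchanged. We may therefore replace $\mu(\xi_3)$ by
$\frac12(\mu(\xi_3)-\mu(\xi_2))$. Now
$$
|\hat v(\xi_1)\cdot\xi_2|\leq\frac{|n|}{|\xi_1|}|\hat v(\xi_1)|,\qquad
|\mu(\xi_3)-\mu(\xi_2)|\leq\frac{C|\xi_1|}{\max\{|\xi_1|,N\}} .
$$
The integrand vanishes unless $|\xi_2|$ or $|\xi_3|$ is comparable to $N$,
and then $\max\{|\xi_1|,N\}$ is comparable to $\max_j|\xi_j|$. Hence the
integrand is bounded by $C|n|(\max_j|\xi_j|)^{-1}\prod_j|\hat v(\xi_j)|$,
which is symmetric.

We relabel so that $|\xi_1|\leq|\xi_2|\leq|\xi_3|$, with $\xi_1\in R_K$
and $\xi_2\in R_L$. The last bound is then at most
$CK\vt\prod_j|\hat v(\xi_j)|$, and only those $K\leq L$ occur for which
$K$ or $L$ is comparable to $N$. Summing over these, we obtain from
(\ref{one}) and (\ref{sum}) that
\begin{align*}
|J_N|&\leq C\sum K\cdot KL^{\frac12}\cdot(KL)^{-\frac12}
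m^{\frac{21}{20}}E^{\frac{19}{20}}\cdot L^{-\frac12}E\\
&=Cm^{\frac{21}{20}}E^{\frac{39}{20}}\sum K^{\frac32}L^{-\frac12}
\leq CNm^{\frac{21}{20}}E^{\frac{39}{20}} .
\end{align*}
Integration in time gives
$$
N\|v_N(t)\|_{L^2}^2\leq N\|v_N(0)\|_{L^2}^2+Cm^{\frac{21}{20}}E^{\frac{39}{20}} .
$$
Taking the supremum over $N$ and $t$, we get
$E^2\leq C\|v_0\|_{\Bh}^2+Cm^{21/20}E^{39/20}$. Since $39/20<2$, this
implies (\ref{ap2}). $\square$

\begin{cor}\label{co}
Let $(A,B)$ be nondegenerate, and let $v_0\in\mathbb H^1_\sigma$. If
$T_*<\infty$, then
\begin{equation}\label{c1}
\int_0^{T_*}\|F(t)\|_{L^q}^pdt=\infty\qquad\mbox{for}\quad
\frac2p+\frac3q=2,\quad\frac32<q\leq2,
\end{equation}
and
\begin{equation}\label{c2}
\limsup_{t\to T_*}\|F(t)\|_{L^{3/2}}=\infty .
\end{equation}
\end{cor}
{\bf Proof.} For $q\leq2$ the Hausdorff-Young inequality gives
$L^q\subset\dot B^s_{2,\infty}$ with $s=\frac32-\frac3q=\frac2p-\frac12$.
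Thus (\ref{c1}) follows from (\ref{ap1}).

For (\ref{c2}) we use the following blow-up criterion from
\cite[Section 1.1]{alb}. {\it Let $v$ be a mild solution which is bounded
on $\R^3\times(0,T)$ for each $T<T_*$. Suppose that $v(t_k)$ is bounded in
$\dot B^{-1+3/r}_{r,\infty}$ for some $3<r<\infty$ and some
$t_k\uparrow T_*$. Suppose also that, for every $x_0$, the fields
$\kappa v(x_0+\kappa\,\cdot,T_*)$ tend to zero in the sense of
distributions as $\kappa\to0$. Then $v$ is bounded on
$\R^3\times(0,T_*)$.}

Assume that (\ref{c2}) fails. After moving the initial time, we may
assume that $v_0$ is bounded and that $\|F(t)\|_{L^{3/2}}\leq m$ on
$(0,T_*)$. By (\ref{ap2}), $v(t)$ is bounded, by some $E$, in
$\Bh\subset\dot B^{-1/4}_{4,\infty}$. By the energy equality and
(\ref{ns1}), $v(t)$ has a weak limit $v_*=v(T_*)$ in $L^2$. It satisfies
$\|v_*\|_{\Bh}\leq E$, and the corresponding $F_*$ belongs to $L^{3/2}$.
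Hence the numbers $\varepsilon_N=\|\hat F_*\|_{L^3(R_N)}$ are bounded and
tend to zero as $N\to\infty$. The estimate (\ref{shell}) holds for $v_*$
on $R_N$ with $\varepsilon_N$ in place of $m$, so that
$$
\|\hat v_*\|_{L^1(R_N)}\leq C\sum_\delta(N^3\delta)^{\frac12}N^{-\frac12}
\min\{E,\varepsilon_N\delta^{-\frac56}\}\leq CN\varepsilon_N^{\frac35}E^{\frac25}.
$$
For a test function $\varphi$ we conclude that
\begin{align*}
\Big|\intr\kappa v_*(x_0+\kappa x)\varphi(x)dx\Big|
&\leq\kappa\intr|\hat v_*(\xi)||\hat\varphi(-\kappa\xi)|d\xi\\
&\leq C_\varphi E^{\frac25}\sum_N\frac{\kappa N}{(1+\kappa N)^2}\,\varepsilon_N^{\frac35},
\end{align*}
which tends to zero as $\kappa\to0$, uniformly in $x_0$. The criterion
shows that $v$ is bounded up to $T_*$, a contradiction. $\square$\\

\noindent{\bf Remark 2.3} Whether one component of the vorticity suffices
for a regularity criterion is an open question. By Remark 2.1 and the
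corollary, $\omega_3$ does suffice together with almost any second
component of $\nabla v$.

\section{Applications to pairs of components of the deformation tensor}

In this section $A$ and $B$ are symmetric, so that $F$ consists of two
linear combinations of the entries of $S$. The components of a vector
$\xi$ are again written $\xi_1,\xi_2,\xi_3$. We begin with two
off-diagonal entries. This pair is degenerate, since its cone is
$\xi_3(\xi_1^2+\xi_2^2-\xi_3^2)=0$, but the determinant has an exact
cancellation.

\begin{theorem}\label{th3}
Let $2\leq q\leq3$ and $\frac2p+\frac3q=2$. For a vector field
$u\in H^2(\R^3)$ with deformation tensor $S$, set
$G=(S_{13},S_{23},\mathrm{tr}\,S)$. Then
\begin{equation}\label{off}
\Big|\intr\det S\,dx\Big|\leq C\|G\|_{L^q}\|\nabla u\|_{L^2}^{\frac2p}
\|\nabla^2u\|_{L^2}^{2-\frac2p}.
\end{equation}
Consequently, a strong solution of (\ref{ns1})-(\ref{ns3}) cannot blow up
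at a finite time $T_*$ if two distinct off-diagonal entries of its
deformation tensor belong to $L^p(0,T_*;L^q)$.
\end{theorem}
{\bf Remark 3.1} The criterion of \cite{cc} is equivalent to one on the
whole row $(S_{13},S_{23},S_{33})$; see \cite{mil2}. For $2\leq q\leq3$
the theorem shows that the diagonal entry can be dropped.\\

\noindent{\bf Proof of Theorem \ref{th3}.} We write $I_1\equiv I_2$ if
$$
|I_1-I_2|\leq C\intr|G|\big(|\nabla u|^2+|u||\nabla^2u|\big)dx .
$$
It suffices to show $\int\det S\equiv0$ for $u\in C_c^\infty$. Indeed,
(\ref{off}) then follows by density from H\"older's inequality and the
Gagliardo-Nirenberg inequalities
$$
\|\nabla u\|_{L^{2q/(q-1)}}^2+\|u\|_{L^{2q/(q-2)}}\|\nabla^2u\|_{L^2}
\leq C\|\nabla u\|_{L^2}^{2-\frac3q}\|\nabla^2u\|_{L^2}^{\frac3q}.
$$
Put $h=(u_1,u_2)$, $w=u_3$, $\zeta=\p_1u_2-\p_2u_1$, and let
$\nabla',\mathrm{div}',\Delta'$ act in $(x_1,x_2)$. The quantities
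$\p_3h+\nabla'w$ and $\mathrm{div}'h+\p_3w$ are linear in $G$. The
quantities
$$
\p_3\zeta=2(\p_1S_{23}-\p_2S_{13}),\qquad
\Delta'w-\p_3^2w=2(\p_1S_{13}+\p_2S_{23})-\p_3\mathrm{tr}\,S
$$
are linear in $\nabla G$. After an integration by parts, the integral of
any term of the form $\p G\;u\;\p u$ is $\equiv0$.

Expanding the determinant and using
$\int\p_3w\,\zeta^2=-2\int w\zeta\p_3\zeta\equiv0$, we find
$$
\int\det S\equiv\int\p_3w\Big(\det\nabla'h-\frac{\zeta^2}4\Big)
\equiv\int\p_3w\det\nabla'h .
$$
We have $\int\det\nabla u=0$, and
$$
\det\nabla u=\p_3w\det\nabla'h-\nabla'w\cdot\mathrm{adj}(\nabla'h)\p_3h,
\qquad \mathrm{adj}(\nabla'h)=(\mathrm{div}'h)I-\nabla'h .
$$
Therefore, with $P=\int\p_3w|\nabla'w|^2$ and $Q=\int(\p_3w)^3$,
\begin{equation}\label{s1}
\int\det S\equiv P+\sum_{i,j=1}^2\int\p_jh_i\,\p_iw\,\p_jw .
\end{equation}
We integrate the last term by parts:
\begin{align*}
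\sum_{i,j=1}^2\int\p_jh_i\,\p_iw\,\p_jw
&=\frac12\int\mathrm{div}'h\,|\nabla'w|^2-\int(h\cdot\nabla'w)\Delta'w\\
&\equiv-\frac P2-\int(h\cdot\nabla'w)\p_3^2w\\
&=-\frac P2+\int(\p_3h\cdot\nabla'w)\p_3w-\frac12\int\mathrm{div}'h\,(\p_3w)^2\\
&\equiv-\frac{3P}2+\frac Q2 .
\end{align*}
By (\ref{s1}), $\int\det S\equiv\frac12(Q-P)$. Finally,
$$
Q=-2\int w\,\p_3w\,\p_3^2w\equiv-2\int w\,\p_3w\,\Delta'w
=2P+\int w\,\p_3|\nabla'w|^2=P .
$$
This proves (\ref{off}). The last assertion follows, after a permutation
of the axes, from (\ref{chae}), (\ref{off}) and the Gronwall lemma.
$\square$\\

With this case in hand, nondegeneracy can be replaced by a condition on
the eigenvalues of $A$ and $B$ alone.

\begin{theorem}\label{th4}
Let $A,B$ be symmetric. Suppose that $\alpha A+\beta B$ has three distinct
eigenvalues for all real $(\alpha,\beta)\neq(0,0)$. Then the strong
solution with data $v_0\in\mathbb H^1_\sigma$ satisfies
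\begin{equation}\label{ap3}
\|\omega(t)\|_{L^2}\leq\|\omega_0\|_{L^2}
\exp\Big(C\int_0^t\|F(\tau)\|_{L^2}^4d\tau\Big)\qquad\forall t\in(0,T_*).
\end{equation}
In particular $F\notin L^4(0,T_*;L^2)$ if $T_*<\infty$.
\end{theorem}
{\bf Remark 3.2} The hypothesis says that the two components are
independent, and that no combination of them is the rate of stretching
$e\cdot Se$ in a fixed direction $e$. Some restriction is needed for an
estimate such as (\ref{main}), at least on the torus. The periodic field
$(0,\,\sin x_1,\,\cos x_2+\cos(x_1+x_2))$ has $S_{11}=S_{22}=S_{33}=0$,
while $\det S$ has nonzero mean.\\

\noindent{\bf Proof of Theorem \ref{th4}.} By (\ref{chae}) it suffices to
prove that
\begin{equation}\label{goal}
\Big|\intr\det S\,dx\Big|\leq C\|F\|_{L^2}\|\nabla v\|_{L^2}^{\frac12}
\|\nabla^2v\|_{L^2}^{\frac32}\qquad\forall v\in\mathbb H^2_\sigma .
\end{equation}
For a nondegenerate pair this is Theorem \ref{th1} with $p=4$. So let the
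pair be degenerate. We may add multiples of $I$ to $A$ and $B$, and
replace them by independent linear combinations.

We claim that $\Gamma$ contains a plane. If not, there is $\xi\neq0$ with
$f(\xi)=0$ and $\nabla f(\xi)=0$. Let $M$ be as in the proof of Lemma
\ref{le1}. Suppose that $M(\xi)$ has rank two. Then
$\mathrm{adj}\,M(\xi)=e\,c^T$ with nonzero vectors $e$ and
$c=(c_0,c_1,c_2)$ such that $M(\xi)e=0$ and $c^TM(\xi)=0$. Thus
$e\perp\xi$, and the symmetric matrix $H=c_0I+c_1A+c_2B$ satisfies
$H\xi=0$; in particular $(c_1,c_2)\neq(0,0)$. For every $\eta$,
$$
0=\eta\cdot\nabla f(\xi)=c^TM(\eta)e=\eta\cdot He .
$$
So zero is a repeated eigenvalue of $H$, contrary to the hypothesis.
Hence $M(\xi)$ has rank one, and $\xi$ is an eigenvector of both $A$ and
$B$. The plane orthogonal to $\xi$ is then invariant under $A$ and $B$,
and lies in $\Gamma$. This proves the claim.

After a rotation the plane is $\{\xi_3=0\}$. On it we have
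$0=f=q_Al_B-q_Bl_A$, where
$$
q_A=A_{12}(\xi_1^2-\xi_2^2)+(A_{22}-A_{11})\xi_1\xi_2,\qquad
l_A=A_{13}\xi_1+A_{23}\xi_2,
$$
and similarly for $B$. If $l_A,l_B$ span a line, we may assume
$l_A=0\neq l_B$. Then $q_A=0$, and $A$ has a repeated eigenvalue, which is
excluded. Two cases remain.\\

\noindent\underline{(i) The forms $l_A,l_B$ are independent:}\\

Here $q_A=l\,l_A$ and $q_B=l\,l_B$ for some linear form $l$. Since $q_A$ and
$q_B$ are harmonic, $\nabla l$ is orthogonal to both $\nabla l_A$ and
$\nabla l_B$. Hence $l=0$, and the upper $2\times2$ blocks of $A$ and $B$
are scalar. We may thus assume that
$$
F=(S_{13}-b_1S_{33},\ S_{23}-b_2S_{33})
$$
for some constants $b_1,b_2$. Put $\kappa=(1+b_1^2+b_2^2)^{1/2}$, and let
$Z$ be the matrix with columns $e_1-b_1e_3$, $e_2-b_2e_3$, $\kappa e_3$. The
field $u(y)=Z^Tv(Zy)$ has deformation tensor $\tilde S(y)=Z^TS(Zy)Z$. Using
$\mathrm{tr}\,S=0$, we compute
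$$
(\tilde S_{13},\tilde S_{23})=\kappa F(Zy),\qquad
\mathrm{tr}\,\tilde S=-2(b_1,b_2)\cdot F(Zy),
$$
and $\int\det\tilde S\,dy=\kappa\int\det S\,dx$. Now (\ref{goal}) follows
from (\ref{off}) with $q=2$, applied to $u$.\\

\noindent\underline{(ii) The forms $l_A,l_B$ both vanish:}\\

In this case $e_3$ is a common eigenvector, and we may assume
$Ae_3=Be_3=0$. Let $A',B'$ be the upper $2\times2$ blocks. By the
hypothesis, $\alpha A'+\beta B'$ is invertible whenever
$(\alpha,\beta)\neq(0,0)$. So $A'\xi'$ and $B'\xi'$ are independent for
every $\xi'=(\xi_1,\xi_2)\neq0$, and therefore
$|\xi'||(\hat v_1,\hat v_2)|\leq C|\hat F|$. It follows that the upper block
$S'$ of $S$ satisfies $\|S'\|_{L^2}\leq C\|F\|_{L^2}$. By Cauchy's
interlacing theorem, $\lambda_2$ lies between the two eigenvalues of $S'$.
As in \cite{cha}, we single out this factor of the determinant:
$$
\Big|\intr\lambda_1\lambda_2\lambda_3\,dx\Big|
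\leq\|\lambda_2\|_{L^2}\|S\|_{L^4}^2
\leq C\|F\|_{L^2}\|\nabla v\|_{L^2}^{\frac12}\|\nabla^2v\|_{L^2}^{\frac32}.
$$
This is (\ref{goal}), and the proof is complete. $\square$

\end{document}
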